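# Random walks on attractive particle systems with any number of kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bethuelsen and Heydenreich proved a law of large numbers for random walks on attractive particle systems when the walk has two transition kernels, and left open the case of more kernels. We prove the law of large numbers for arbitrary local jump rates, in every dimension, under their qualitative cone-coupling condition. Some condition is necessary: without one, the law fails already for three kernels. We also prove annealed and quenched invariance principles. These apply to the contact process on $\mathbb Z^d$ for every $d$ and every $\lambda>\lambda_c$, and to the plus phase of the planar stochastic Ising model for every $\beta>\beta_c$.

## 1. Introduction

### 1.1 Setting

Let $\Omega=\{0,1\}^{\mathbb Z^d}$ and $(\theta_x\eta)(y)=\eta(x+y)$. Write $\mathbf 1$ for the all-ones configuration, $|\cdot|$ for the sup norm, and $\Lambda_r=\{x:|x|\le r\}$. Constants $c,C$ may change from line to line.

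An *attractive system* is given by a graphical representation. This is a translation-invariant family of Poisson processes on the time axis $\mathbb R$, whose points in $(s,t]$ determine, covariantly, a map $\Phi_{s,t}:\Omega\to\Omega$. The maps are continuous and order preserving, $\Phi_{t,u}\circ\Phi_{s,t}=\Phi_{s,u}$, and $t\mapsto\Phi_{s,t}\eta$ is càdlàg.

Put $\xi^s_t=\Phi_{s,t}\mathbf 1$. As $s\downarrow-\infty$, this decreases to a stationary process $\xi_t$, which satisfies $\xi_t=\Phi_{s,t}\xi_s$. Its marginal is the upper invariant measure $\bar\nu$. The function
$$\delta(t)=P(\xi^0_t(0)\ne\xi_t(0))=P(\xi_t^0(0)=1)-\bar\nu(\eta(0)=1)$$
is nonincreasing.

The system has *finite range* if sites are updated at the points of i.i.d. marked Poisson processes of finite rate, and each update replaces one spin by an increasing function of the spins within a fixed distance. Every translation-invariant attractive spin-flip system with finite-range rates has this form.

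The environment is $\zeta_t=\Phi_{0,t}\zeta_0$, where $\zeta_0$ has law $\nu$ and is independent of the updates after time $0$. The walk $W$ starts at $0$ and jumps by $z\neq0$ at rate $\alpha(\theta_{W_t}\zeta_t,z)$. The *kernel* $\alpha(\eta,\cdot)$ is an arbitrary function of $\eta|_{\Lambda_R}$, for some finite $R$. The jumps have a *finite $p$-th moment* if $\sum_z|z|^p\alpha(\eta,z)<\infty$ for every $\eta$. The local drift is $u(\eta)=\sum_z z\,\alpha(\eta,z)$.

The cone-coupling condition of [BH] is:

**(C)** For some $m>0$, almost surely, for all large $t$ we have $\xi^0_t(x)=\xi_t(x)$ whenever $|x|\le mt$.

### 1.2 Previous results

Bethuelsen and Heydenreich treat walks with two kernels, selected by $\eta(0)$. They prove the strong law from $\mathbf 1$ for every attractive system [BH, Theorem 1.1]. They extend it to all $\nu\ge\bar\nu$ when (C) holds in a sufficiently wide cone [BH, Theorem 1.2]. Their proof needs a monotonicity that can fail for three kernels, and they leave that case open [BH, Section 1.4].

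The best results I know for general kernels are these.

* Under mixing that is uniform in the initial state or in the observed past, limit theorems are proved in [AHR, RV, BV].
* Under non-uniform polynomial mixing, the law of large numbers holds for $d=1$ [BHT, A].
* A law of large numbers and an annealed central limit theorem hold in every dimension for uniformly elliptic discrete-time walks, given a sufficiently mixing auxiliary field with a "random Markov property" [ABBT]. That paper constructs the field for Boolean percolation and renewal chains.
* For the contact process with $d=1$, Mountford and Vares [MV], improving [HS], prove the annealed central limit theorem for all $\lambda>\lambda_c$. For $d\ge2$, Bethuelsen [B] proves the law of large numbers when $\lambda$ is large or the walk is slow, and raises the question of an invariance principle.

Walks driven by a time-reversed contact process [BCDG] are a different model.

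### 1.3 New results

**Theorem 1.** *Let the system be attractive and satisfy (C), and let the jumps have a finite first moment. Then there is a probability measure $\hat\nu$ on $\Omega$ such that, for every $\nu\ge\bar\nu$ and every continuous $f$,*
$$\frac1t\int_0^tf(\theta_{W_s}\zeta_s)\,ds\to\hat\nu(f),\qquad \frac{W_t}{t}\to v:=\hat\nu(u),$$
*almost surely and in $L^1$. For finite-range systems, (C) holds whenever $\int_0^\infty t^{d-1}\delta(t)\,dt<\infty$.*

No ellipticity, monotonicity of the walk or rate of convergence in (C) is assumed, and the cone may be arbitrarily thin. Exchanging $0$ and $1$ gives the result for the lower invariant measure.

Theorem 1 assumes (C), whereas the two-kernel result [BH, Theorem 1.1] does not. The next theorem shows that this hypothesis cannot simply be dropped.

**Theorem 2.** *There are an attractive system on $\mathbb Z^2$, a walk with three kernels and bounded jumps, and times $t_j\to\infty$ such that, from $\zeta_0=\mathbf 1$,*
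$$P(W_{t_j}\cdot e_2\ge t_j/2)\ge\tfrac13\quad\text{and}\quad P(W_{t_j}\cdot e_2\le -t_j/2)\ge\tfrac13$$
*for all large $j$.*

Let $\mathcal E=\{z:\min_\eta\alpha(\eta,z)>0\}$ and $X^n_t=(W_{nt}-ntv)/\sqrt n$ for $0\le t\le1$.

**Theorem 3.** *Let the system be attractive with finite range, and let $\nu\ge\bar\nu$.*

*(a) Suppose that $\int_0^\infty t^d\delta(t)\,dt<\infty$ and that the jumps have a finite second moment. Then $X^n$ converges in law in $D[0,1]$ to a centred Brownian motion, whose covariance $\Sigma$ does not depend on $\nu$. Moreover $\ell\cdot\Sigma\ell>0$ whenever $\ell\cdot z\ne0$ for some $z\in\mathcal E$.*

*(b) Suppose that $\delta$ decays faster than every power, that the jumps are bounded, and that $\mathcal E\ne\emptyset$. Then the same convergence holds conditionally on almost every environment.*

**Corollary 4.** *The assumptions on the environment in Theorems 1 and 3 hold for the contact process on $\mathbb Z^d$, for all $d\ge1$ and $\lambda>\lambda_c(d)$. They also hold for the heat-bath dynamics of the zero-field Ising model on $\mathbb Z^2$, for all $\beta>\beta_c$.*

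The proof has two main steps. Section 2 shows that the qualitative condition (C) is equivalent to a summability condition over dyadic scales. Section 3 uses this to couple walks exactly at times when they stand still. Letting the environment decouple during a stretch of prescribed behaviour of the walk is an idea from [CZ, AHR].

## 2. Cone coupling is a summability condition

Call $(x,k)\in\mathbb Z^d\times\mathbb Z$ a *$j$-defect* if
$$\xi_t^{k-2^j}(x)\ne\xi_t^{k-2^{j+1}}(x)\quad\text{for some }t\in[k,k+1].$$
This event depends only on the updates during $(k-2^{j+1},k+1]$. Let $q_j$ be the probability that $[0,2^j)^{d+1}$ contains a $j$-defect.

**Lemma 5.** *Let $n,k$ be integers with $k-n\ge2^J$. If $\xi^n_t(x)\ne\xi_t(x)$ for some $t\in[k,k+1]$, then $(x,k)$ is a $j$-defect for some $j\ge J$ with $k-n<2^{j+1}$.*

*Proof.* Choose $i\ge J$ with $2^i\le k-n<2^{i+1}$. Then $\xi_t^{k-2^i}(x)\ge\xi^n_t(x)=1$, while $\xi_t^{k-2^j}(x)=0$ for large $j$. So the value changes at some $j\ge i$. ∎

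**Proposition 6.** *Condition (C) holds if and only if $\sum_jq_j<\infty$. In that case it holds for every $m$.*

*Proof.* By Lemma 5, a disagreement in the cone after time $2^J$ produces, for some $j\ge J$, a $j$-defect in $\Lambda_{m2^{j+1}}\times[0,2^{j+1})$. This has probability at most $C_m\sum_{j\ge J}q_j$. So summability gives (C) for every $m$.

Conversely, suppose $\sum q_j=\infty$ and fix $m>0$. For $j\ge2$ and $n\in\mathbb Z$, let $I_j(n)$ be the dyadic interval of $2^{j-2}$ integers containing $n$. Let $A_j(n)$ be the event that there is a $j$-defect in
$$\Lambda_{m2^{j-2}}\times\big(I_j(n)+2^{j-1}\big).$$
Its probability $a_j$ does not depend on $n$. Covering a cube by boundedly many such boxes gives $a_j\ge c_mq_j$.

A defect $(x,k)$ in this box satisfies $2^{j-2}<k-n<2^j$. By monotonicity, $A_j(n)$ therefore implies
$$\xi^n_t(x)\ne\xi_t(x)\quad\text{for some }t\ge n+2^{j-2}\text{ and }|x|\le m(t-n).\tag{1}$$

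Let $U$ be uniform on $\{0,\dots,2^K-1\}$ and independent of the updates. For $2\le i<j\le K$, stationarity gives
$$P(A_i(U)\cap A_j(U))=E[1_{A_j(0)}\bar A],\qquad \bar A=2^{i-j}\sum_{l=0}^{2^{j-i}-1}1_{A_i(l2^{i-2})}.$$
Terms of $\bar A$ whose indices differ by at least $9$ are independent. Thus $\operatorname{Var}\bar A\le17\cdot2^{i-j}a_i$, and Cauchy–Schwarz gives
$$\operatorname{Cov}(1_{A_i(U)},1_{A_j(U)})\le(17\cdot2^{i-j}a_ia_j)^{1/2}\le C2^{(i-j)/2}(a_i+a_j).$$
Hence $N=\sum_{j=J}^K1_{A_j(U)}$ satisfies $\operatorname{Var}N\le C\,EN$. Since $EN\to\infty$ as $K\to\infty$, we get $P(N>0)\to1$.

By (1) and stationarity, for every $J$ there is almost surely a disagreement in the cone after time $2^{J-2}$. So (C) fails. ∎

For finite-range systems we use finite speed of propagation. In a time interval of length $t$, a chronological chain of $n$ updates ending near a given site, each within range of the next, exists with probability at most $(Ct)^n/n!$.

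Let $L=2^j\geq 2$. A $j$-defect in $[0,L)^d\times[0,L/2)$ is a disagreement between $\xi^{-L/2}$ and $\xi$. Except with probability $Ce^{-cL}$, it comes from a disagreement at time $0$ in $\Lambda_{CL}$. Therefore
$$q_j\le C2^{jd}\delta(2^{j-1})+Ce^{-c2^j}.\tag{2}$$
This proves the last assertion of Theorem 1.

## 3. An exact coupling

Throughout Sections 3–6, $\sum q_j<\infty$ and the jumps have a finite first moment.

### 3.1 Runs

Let $\bar\alpha(z)=\max_\eta\alpha(\eta,z)$. The *clock* of the walk proposes the jump $z$ at rate $\bar\alpha(z)$, with a uniform mark $U\in[0,1]$. A proposal at time $t$ is accepted if $U\bar\alpha(z)\le\alpha(\theta_{W_{t-}}\zeta_t,z)$. Let $\gamma<\infty$ be the total rate. Let $S(s,t]$ be the sum of $|z|$ over the proposals in $(s,t]$, and put $\mu=ES(0,1]<\infty$.

We couple walks by giving them the same noise *as seen from their own positions*. Let $(Z_k)_{k\in\mathbb Z}$ be i.i.d., where $Z_k$ consists of environment updates and an independent clock on $(k,k+1]$.

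The *run from $s\in\mathbb Z$* starts at time $s$ with environment $\mathbf 1$, and has $W_t=0$ for $t\le s$. During $(k,k+1]$ it uses the noise
$$\omega_k=Z_k\text{ translated in space by }W_k .$$
The *$\nu$-run* starts at time $0$ from a configuration $\zeta_0\ge\xi_0$ of law $\nu$. By Strassen's theorem, $\zeta_0$ can be taken to be a function of $(Z_k)_{k<0}$ and an independent auxiliary variable.

Let $\mathcal F_k$ be generated by that variable and $(Z_i)_{i<k}$. Since $W_k$ is $\mathcal F_k$-measurable, $\omega_k$ is independent of $\mathcal F_k$ and has the law of $Z_k$. So each run has the law of the original model.

For a given run, we define $\xi^n$, $\xi$ and the defects from its own noise $\omega$. Its environment satisfies
$$\xi_t\le\zeta_t\le\xi^n_t\qquad\text{for }t\ge n\ge\text{the starting time}.\tag{3}$$

The *record* of a run is
$$Y_k=\big(W_{k+t}-W_k,\ (\theta_{W_{k+t}}\zeta_{k+t})|_{\Lambda_R}\big)_{0\le t\le1}.$$
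We write $Y^s_k$ for the record of the run from $s$.

A run is *admissible* if it starts at a time $s\le0$. For use in Lemma 9, we also allow it to ignore the clock during a deterministic interval $(-T,0]$. The facts above remain true. Put
$$\kappa(n)=\sup P(Y_k\ne Y'_k\text{ for some }k\ge n),$$
where the supremum is over pairs of admissible runs driven by the same $Z$.

### 3.2 Bad blocks

Let $\Gamma=10(\mu+1)$ and $L=2^j$. A *block of level $j$* is a set of integers $[iL,(i+1)L)$. Its *window* is the time interval $((i-2)L,(i+3)L]$. The block is *bad* for a run if at least one of the following holds:

* (a) the value of $S$ on the window exceeds $\Gamma L$;
* (b) there is a $j$-defect $(x,k)$ with $iL\le k<(i+3)L$ and $|x-W_{(i-2)L}|\le\Gamma L+R$.

Both events are determined by the noise $\omega$ in the window, seen from $W_{(i-2)L}$. That noise has the original law and is independent of $\mathcal F_{(i-2)L}$. Event (a) uses only its clock, and event (b) uses only its environment updates. Their probabilities sum to at most
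$$r_j:=P(S(0,5L]>\Gamma L)+Cq_j .$$

The Baum–Katz theorem [BK] says that, for $a\ge0$, partial sums $S_n$ of i.i.d. variables with a finite $(a+1)$-th moment satisfy $\sum_nn^{a-1}P(|S_n-ES_n|>n)<\infty$. For every $n\in[5L,10L)$, the first term of $r_j$ is at most $P(S(0,n]>(\mu+1)n)$. Consequently
$$\sum_j2^{aj}r_j<\infty\quad\text{if }\sum_j2^{aj}q_j<\infty\text{ and the jumps have a finite $(a+1)$-th moment.}\tag{4}$$
In particular $\sum r_j<\infty$.

**Lemma 7.** *Consider a run started no later than $n$. Suppose that no block of level $j\ge J$ containing $n$ is bad for it, and that the clock does not ring in $(n,n+2^J]$. Then $Y_k=Y^n_k$ for all $k\ge n+2^J$. The same holds if the clock may ring in that interval but both runs ignore it there. In both cases the runs are assumed to obey the clock after time $n+2^J$.*

*Proof.* Let $k\ge n+2^J$ and $t\in[k,k+1]$, and let $x$ be within distance $R$ of $W_t$ or $W_{t-}$. Suppose $\zeta_t(x)\ne\xi_t^n(x)$. By (3) and Lemma 5, $(x,k)$ is a $j$-defect with $j\ge J$ and $k<n+2^{j+1}$. For the level-$j$ block containing $n$, either (a) holds, or $|x-W_{(i-2)L}|\le\Gamma L+R$ and (b) holds. This contradicts the hypothesis.

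So the walk stands still until time $n+2^J$, and afterwards it sees the same pattern in $\zeta$ as in $\xi^n$. By induction over the rings, the run from $n$ is the pair $(W,\xi^n)$ translated by $-W_n$. ∎

**Proposition 8.** *For all integers $b,K\ge1$,*
$$\kappa(2^{K+1})\le C_b\Big(2^{-bK}+\sum_j\min\{1,2^{b(j-K)}\}\,r_j\Big).\tag{5}$$
*Hence $\kappa(n)\to0$. If $a>0$ and $\sum_j2^{aj}r_j<\infty$, then $\sum_nn^{a-1}\kappa(n)<\infty$.*

*Proof.* Fix $J$ with $\sum_{j\ge J}r_j\le1/8$. Call an integer $n$ a *pause* if there is no ring in $(n,n+2^J]$. This has probability $\pi=e^{-\gamma2^J}$. We may assume $K\ge J$, and we put $N=2^K$.

The pause indicators are finitely dependent. So, except with probability $Ce^{-cN}$, there are more than $\pi N/2$ pauses in $[0,N)$.

Fix an admissible run. For $j\ge J$ and the $i$-th block of level $j$, let
$$X_{j,i}=2^{-j}\,\#\{\text{pauses in the block}\}\;1\{\text{the block is bad}\}\in[0,1].$$
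Conditioning on a pause in the block only removes rings from the window. This does not increase the probability of (a) and does not change that of (b). Hence
$$EX_{j,i}\le\pi r_j.$$

The variable $X_{j,i}$ is $\mathcal F_{(i+3)L}$-measurable and independent of $\mathcal F_{(i-2)L}$. So for fixed $j$, these variables are independent along each residue class of $i$ modulo $5$.

For $J\le j\le K$, let $\bar X_j$ be their average over $0\le i<2^{K-j}$. We have $E|X_{j,i}-EX_{j,i}|^{4b}\le2r_j$. The Marcinkiewicz–Zygmund inequality, applied to each residue class, gives
$$E|\bar X_j-E\bar X_j|^{4b}\le C_b2^{2b(j-K)}r_j.$$
Apply Markov's inequality at the thresholds $c2^{(j-K)/4}$, with $c$ so small that they sum to at most $\pi/8$. Since $\sum_jE\bar X_j\le\pi/8$,
$$P\Big(\sum_{j=J}^K\bar X_j>\frac\pi4\Big)\le C_b\sum_{j\le K}2^{b(j-K)}r_j.$$
For each $j>K$, only one block meets $[0,N)$, and it is bad with probability at most $r_j$.

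Now take two admissible runs. Outside an event whose probability is bounded by the right side of (5), there are more than $\pi N/2$ pauses in $[0,N)$, and for each run at most $\pi N/4$ of them lie in bad blocks of level at least $J$. So some pause $n<N$ satisfies Lemma 7 for both runs. Then $Y_k=Y_k^n=Y'_k$ for all $k\ge2N$.

This proves (5). Dominated convergence gives $\kappa(n)\to0$. For the last assertion, take $b>a$, multiply (5) by $2^{aK}$, and sum over $K$. ∎

## 4. Proof of Theorem 1

By stationarity, $P(Y^s_k\ne Y^{s'}_k)\le\kappa(n)$ whenever $s,s'\le k-n$. So there is $Y_k^*$ with $P(Y^s_k\ne Y_k^*)\to0$ as $s\to-\infty$. It is a fixed measurable function of $(Z_k,Z_{k-1},\dots)$. Thus $(Y_k^*)$ is stationary and ergodic. Letting $s\to-\infty$ also shows that every admissible run satisfies
$$P(Y_k\ne Y_k^*\text{ for some }k\ge n)\le\kappa(n).\tag{6}$$
In particular, the record of the $\nu$-run almost surely agrees with $Y^*$ eventually.

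Let $\Delta_k$ be the total displacement recorded in $Y_k^*$, and let $B_k$ be the time integral of $u$ along the recorded patterns. Then $|\Delta_k|\le S(k,k+1]$ and $|B_k|\le\mu$. Also
$$E[\Delta_k-B_k\mid\mathcal F_k]=0,\tag{7}$$
because this holds for the run from each $s\le k$ and passes to the limit.

Birkhoff's theorem and $S(k,k+1]=o(k)$ give $W_t/t\to E\Delta_0=EB_0$ almost surely. The bound $|W_t|\le S(0,t]$ gives uniform integrability, and hence convergence in $L^1$.

Birkhoff's theorem also gives a deterministic limit, independent of $\nu$, for the time average of any $f$ depending only on $\Lambda_R$. We may enlarge $R$ without changing the walk, so this covers all local $f$. The limits define a probability measure $\hat\nu$ with $\hat\nu(u)=EB_0$. Uniform approximation extends the result to continuous $f$. ∎

## 5. Proof of Theorem 3(a)

By (2), $\sum2^jq_j<\infty$. This is all we use about the environment in this section. By (4) and Proposition 8, $\sum\kappa(n)<\infty$.

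### 5.1 Convergence

We use a special case of the Dedecker–Rio theorem [DR]. Let $V_k=V(Z_k,Z_{k-1},\dots)$ be real, bounded and centred, with $\sum_{k\ge1}\|E[V_k\mid\mathcal F_1]\|_1<\infty$. Then its partial sums satisfy the invariance principle, with variance $\lim_n n^{-1}\operatorname{Var}(V_1+\dots+V_n)$.

The run from $1$ is independent of $\mathcal F_1$. Comparing with it by (6) gives
$$\|E[B_k-v\mid\mathcal F_1]\|_1\le C\kappa(k-1).$$
Truncate the martingale differences in (7) and recentre them. This gives $\Delta_k-B_k=G_k+G_k'$, where both terms are stationary martingale differences, $G_k$ is bounded, and $\|G'_k\|_2\le\varepsilon$.

For each $\ell\in\mathbb R^d$, the Dedecker–Rio theorem applies to $\ell\cdot(B_k-v+G_k)$. By Doob's inequality, the maximum of the first $n$ partial sums of $G'$ has $L^2$ norm at most $C\varepsilon\sqrt n$. Letting $\varepsilon\to0$ gives the invariance principle for $\ell\cdot(\Delta_k-v)$, with variance
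$$\ell\cdot\Sigma\ell:=\lim_n\frac1n\operatorname{Var}\sum_{k=0}^{n-1}\ell\cdot\Delta_k.\tag{8}$$

The rescaled vector-valued sums are therefore tight. Every limit point is continuous, and its increment over $[s,t]$ is centred Gaussian with covariance $(t-s)\Sigma$.

By (6), the sums from time $\lfloor nt\rfloor$ onward differ from the displacements of the run from $\lfloor nt\rfloor$ by at most a finite random variable whose law does not depend on $n$. That run is independent of $\mathcal F_{\lfloor nt\rfloor}$. So every limit point has independent increments and is the required Brownian motion.

Finally, (6) and $\max_{k\le n}S(k,k+1]=o(\sqrt n)$ transfer the convergence to $X^n$.

### 5.2 Nondegeneracy

**Lemma 9.** *Let $z\in\mathcal E$ and $\ell\cdot z>0$. There are an integer $T$ and a bounded centred function $\chi$ of the clock in $(-T-1,0]$ such that*
$$E\Big[\chi\sum_{k=-T-1}^{n-1}\ell\cdot\Delta_k\Big]\ge\frac{\ell\cdot z}2\qquad\text{for all }n\ge0.$$

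*Proof.* Let $T=2^J$, with $J$ to be chosen. Define three events:

* $H$: there is exactly one ring in $(-T-1,-T]$, and it proposes $z$ with a mark that is accepted in every environment.
* $H'$: there is no ring in $(-T-1,-T]$.
* $Q$: there is no ring in $(-T,0]$.

Put
$$\psi=\frac{1_H}{P(H)}-\frac{1_{H'}}{P(H')},\qquad\chi=\frac{1_Q}{P(Q)}\,\psi.$$
The bound on $|\psi|$ does not depend on $T$.

Let $W$ be the run from $s\le-T-1$. Conditioning on $Q$ has the same effect as ignoring the clock in $(-T,0]$. Let $\tilde B_k$ and $\hat B_k$ be the drift integrals of the runs from $s$ and from $-T$, respectively, when both ignore the clock there. The centred variable $\psi$ is independent of $W_{-T-1}$ and of $\hat B_k$. Therefore
$$E[\chi\,(W_n-W_{-T-1})]=z+\sum_{k=0}^{n-1}E[\psi(\tilde B_k-\hat B_k)].$$
By Lemma 7 and the definition of $\kappa$, the last sum has norm at most
$$C\sum_{k\ge0}\min\Big\{\kappa(k),\sum_{j\ge J}r_j\Big\}.$$
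This tends to $0$ as $J\to\infty$. Fix $J$ large and let $s\to-\infty$. ∎

The time translates of $\chi$ by multiples of $T+1$ are independent and centred. Each is independent of the increments that precede its time interval. Bessel's inequality and Lemma 9 now show that the variance in (8) grows at least linearly. Thus $\ell\cdot\Sigma\ell>0$, which completes the proof of Theorem 3(a). ∎

## 6. Proof of Theorem 3(b)

We use Gordin's martingale approximation and the two-walk variance method of Bolthausen and Sznitman [BS].

By (2), (4) and Proposition 8, $\kappa$ decays faster than every power. Let $n$ be large and put $h=\lceil n^{1/50}\rceil$. Call a quantity *negligible* if it is $O(n^{-a})$ for every $a$.

**Step 1: a martingale depending on nearby noise.** Let $Z_k^\circ$ be $Z_k$ with the environment updates outside $\Lambda_{h^2}$ deleted. Consider the run from $k-h$ driven by $Z^\circ$. Let $f_k$ be its displacement during $(k,k+1]$, replaced by $0$ if its norm exceeds $h$. This is a fixed function of $Z^\circ_{k-h},\dots,Z^\circ_k$.

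Outside an event of negligible probability, neither the walk nor a relevant chain of updates travels farther than $Ch$ in time $h+1$. Then the deletion has no effect on the walk. With (6), this shows that $P(f_k\ne\Delta_k)$ is negligible. By Cauchy–Schwarz, so is $E|f_k-\Delta_k|$. Define
$$g_k=\sum_{i=k}^{k+h}E[f_i-Ef_i\mid\mathcal F_k],\qquad D_k=f_k-Ef_k+g_{k+1}-g_k .$$
Both are bounded by $Ch^2$. The variable $g_k$ depends only on $Z^\circ_{k-h},\dots,Z^\circ_{k-1}$. Also $D_k=D(Z^\circ_{k-h},\dots,Z^\circ_k)$, where $D$ has mean zero in its last argument.

Put $M_k=\sum_{h\le i<k}D_i$. By (6), outside an event of negligible probability, the $\nu$-run satisfies
$$\sup_{t\le n}|W_t-tv-M_{\lfloor t\rfloor}|\le Ch^2.\tag{9}$$

**Step 2: two walks are rarely close.** Let $W,W'$ move in the same environment with independent clocks. Let $Z_k$ and $Z_k'$ be their noises in $(k,k+1]$, seen from $W_k$ and $W_k'$ respectively. Let $\mathcal G_k$ be the joint history up to time $k$.

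Each of $Z_k,Z_k'$ has the standard law and is independent of $\mathcal G_k$. So the associated processes $M,M'$ are $\mathcal G$-martingales, and both satisfy (9).

Take $\ell=z\in\mathcal E$ in Lemma 9. Sum the definition of $D_i$ over $-T-1\le i<h$. The boundary terms $g_{-T-1}$ and $g_h$ are independent of $\chi$, and $E[\chi D_i]=0$ for $i\ge0$. Hence, for two-sided i.i.d. noise,
$$c_n:=\sum_{i=-T-1}^{-1}E[\chi\,\ell\cdot D_i]=E\Big[\chi\sum_{i=-T-1}^{h-1}\ell\cdot f_i\Big]\ge\frac{\ell\cdot z}2-o(1).$$

Assume $h\ge T+1$. Fix $k\ge h$ and put $l=k+2h$. Let $\chi_l$ be the translate of $\chi$ to $(l-T-1,l]$, computed from the clock of $W$.

For $l-T-1\le i<l$, the product $\chi_lD_i$ depends only on $Z_k,\dots,Z_{l-1}$, so it is independent of $\mathcal G_k$. For $k\le i<l-T-1$, it has conditional mean zero given $\mathcal G_k$. Moreover $\chi_l$ is independent of $(\mathcal G_k,M')$. Therefore
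$$E\big[\chi_l\,\ell\cdot\big((M-M')_l-(M-M')_k\big)\,\big|\,\mathcal G_k\big]=c_n.$$

Consider the martingale $Q_i=\ell\cdot(M-M')_{2hi}$, $i\ge1$. By Cauchy–Schwarz, its increments have conditional variance at least $c>0$. They are bounded by $A=C'h^3$, for a large constant $C'$. Also $EQ_i^2\le Ch^4n$ when $2hi\le2n$.

The convex function $\varphi(x)=\sqrt{x^2+A^2}$ satisfies $\varphi''\ge c/A$ on $[-2A,2A]$. Thus
$$E\varphi(Q_{i+1})-E\varphi(Q_i)\ge cA^{-1}P(|Q_i|\le A).$$
Summing, and using $A\le\varphi(x)\le A+|x|$, gives
$$\sum_{1\le i\le n/(2h)}P(|Q_i|\le A)\le Ch^5\sqrt n .$$

Call an integer $k\in[0,n]$ *close* if $|W_k-W_k'|\le2h^2$. When (9) holds for both walks, a close time in $[2hi,2h(i+1))$ forces $|Q_i|\le A$. So the number $\mathcal N$ of close times satisfies
$$E\mathcal N\le Ch^6\sqrt n.\tag{10}$$

**Step 3: decoupling.** Put $\tilde Z_k=(Z'_k)^\circ$ if $k$ is not close. Otherwise let $\tilde Z_k$ be a fresh independent copy, and include it in $\mathcal G_{k+1}$.

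At times that are not close, the two walks' boxes of radius $h^2$ are disjoint. So in both cases, given $\mathcal G_k$, the variables $Z_k^\circ$ and $\tilde Z_k$ are independent with the standard law. Hence $(Z_k^\circ)$ and $(\tilde Z_k)$ are independent i.i.d. sequences. The martingale $\tilde M$ built from $\tilde Z$ is therefore an independent copy of $M$.

The increments of the martingale $M'-\tilde M$ are bounded by $Ch^2$, and at most $(h+1)\mathcal N$ of them are nonzero. Doob's inequality and (10) give
$$E\max_{k\le n}|M_k'-\tilde M_k|^2\le Ch^{11}\sqrt n\le Cn^{3/4}.$$
Let $F$ be bounded and Lipschitz on $D[0,1]$ for the Skorokhod metric, and hence for the sup norm. With (9), we obtain
$$\operatorname{Var}E[F(X^n)\mid\zeta]=\operatorname{Cov}\big(F(X^n),F(X'^{\,n})\big)\le C_Fn^{-1/8}.$$

This is summable along $n_i=i^{16}$. Apply Borel–Cantelli and part (a) to a countable convergence-determining family of such $F$. This gives the quenched convergence along $(n_i)$, almost surely.

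For $n_{i-1}\le n\le n_i$ we have $X^n_t=\sqrt{n_i/n}\,X^{n_i}_{tn/n_i}$. Since $n_i/n_{i-1}\to1$ and the limit is continuous, the whole sequence converges. ∎

## 7. Proof of Corollary 4

Both systems have finite range, so it suffices to show that $\delta$ decays faster than every power.

For the contact process, self-duality gives $\delta(t)=P(t<\tau<\infty)$, where $\tau$ is the extinction time from one infected site. For $\lambda>\lambda_c$ this is at most $Ce^{-ct}$ [L, Theorem I.2.30].

For the Ising model, $\bar\nu$ is the plus phase. Compare with the dynamics in a centred square of side $L$ with plus boundary condition. By attractiveness,
$$\delta(t)\le e^{-\lfloor t/T_{\rm mix}(L)\rfloor}+\big(\langle\sigma_0\rangle_L^+-\langle\sigma_0\rangle^+\big).$$

The last difference is at most $Ce^{-cL}$, by a standard argument. In the FK representation the dual connectivities decay exponentially. So, with probability at least $1-Ce^{-cL}$, the square contains an open circuit around the origin that is connected to infinity. Conditioning on the outermost circuit gives $\langle\sigma_0\rangle^+\ge(1-Ce^{-cL})\langle\sigma_0\rangle^+_L$.

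For every $\beta>\beta_c$ we have $T_{\rm mix}(L)\le L^{C\log L}$ [LMST, Corollary 2]. Taking $L=2^k-1$ of order $(\log t)^2$ gives $\delta(t)\le Ce^{-c(\log t)^2}$. ∎

## 8. Proof of Theorem 2

The idea of using rare long obstacles on many scales comes from a counterexample in [BHT]. Here the obstacles must be produced by an attractive Markov dynamics started from $\mathbf 1$.

### 8.1 The environment

The columns of $\mathbb Z^2$ evolve as independent copies of the following system on $\mathbb Z$. Let $s_1$ be a large integer, and put
$$s_0=0,\qquad s_{j+1}=s_j^{10}\ \ (j\ge1),\qquad n_0=2s_1,$$
$$w_j=s_j^2n_{j-1},\qquad I_j=[-2n_{j-1},2n_{j-1}].$$
There are two kinds of update at each level $j\ge1$.

* *Holes.* Each interval of $w_j$ sites is set to $0$ at rate $s_j^{-1.1}/w_j$.
* *Floods.* Each interval of $n_j$ sites is inspected at rate $s_j^{-0.9}/n_j$. If it contains a $1$, all its sites are set to $1$.

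Recursively, choose $n_j\ge\max(w_j,2s_{j+1})$ so large that the following event has probability at least $1-1/s_{j+1}$:

$(*_j)$ Every interval of $n_j$ sites in $I_{j+1}$ contains a site hit by no hole of level at most $j$ during a given time interval of length $s_{j+1}$.

This is possible because sites at mutual distance at least $w_j$ avoid these holes independently, with a positive probability that does not depend on $n_j$.

All updates preserve order, and each site is covered by updates at a finite rate. Going backwards in time, the interval on which a given spin can depend grows only when a flood covers one of its endpoints. This happens at a bounded rate. So the maps $\Phi_{s,t}$ are well defined and continuous, and the system is attractive.

**Lemma 10.** *Let $(y_t)$ be a path in one column that moves by $\pm1$, and only at the rings of an independent rate-one clock. Suppose it is adapted to the updates and the clock, and equals a fixed site for $t\le0$. If $s_1$ is large, then $P(\xi_t^0(y_t)=0)\le1/100$ for all $t\ge0$.*

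*Proof.* Put $I_j'=y_{t-s_j}+I_j$. For each $j\ge1$ consider these events:

1. There are at most $2s_j$ rings in $(t-s_j,t]$.
2. A level-$j$ flood $F_j\supset I_j'$ occurs at a time $\tau_j\in(t-s_j,t-s_{j-1})$.
3. No level-$j$ hole meets $I_j'$ during $(t-s_j,t]$.
4. The event $(*_j)$ holds for $I'_{j+1}$ and the time interval $(t-s_{j+1},t]$.

Each spatial interval is determined before the relevant time interval begins. So the probability that any of these events fails is at most
$$\sum_j\big(e^{-cs_j}+e^{-s_j^{0.1}/4}+2s_j^{-0.1}+s_{j+1}^{-1}\big)\le1/100 .$$

Suppose they all hold. By event 1, $I_j'\supset y_t+[-n_{j-1},n_{j-1}]$. Hence $F_j\subset I_i'$ for all $i>j$. Put $x_0=y_t$, and for $j\ge1$ choose $x_j\in F_j$ using event 4. Then $x_j\in F_{j+1}$. By events 3 and 4, no hole of any level hits $x_j$ during $(t-s_{j+1},t]$.

We claim that $x_j$ is occupied throughout $[\max(\tau_{j+1},0),t]$. If $\tau_{j+1}\le0$, this follows from the initial state $\mathbf 1$. Otherwise it follows by downward induction: $x_{j+1}$ is occupied just before $\tau_{j+1}$, so the flood $F_{j+1}$ fills $x_j$. Taking $j=0$ proves the lemma. ∎

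### 8.2 The walk

The walk jumps at rate one. Seeing the configuration $\eta$, it makes the step
$$2e_1\ \text{ if }\eta(0)=\eta(e_1)=1,\qquad e_2\ \text{ if }\eta(0)=1,\ \eta(e_1)=0,\qquad -e_2\ \text{ if }\eta(0)=0 .$$
Call columns $2i$ and $2i+1$ the *$i$-th pair*, and let $T_i$ be the time at which the walk enters it. The updates in pair $i$ are independent of the history of the walk up to $T_i$.

Fix a large $j$, and put $s=s_j$ and $t_j=s^{0.8}$. "With high probability" refers to $j\to\infty$. A pair is *walled at time $t$* if a level-$j$ hole has met $I_j$ in one of its columns during $[0,t]$. Let $\sigma$ be the first time at which the walk enters a pair that is already walled.

**The walk finds a wall quickly.** We show that $\sigma\le2s^{0.7}$ with high probability. Each of the following holds with high probability.

* There are at most $2t_j$ rings before $t_j$. The walk then stays in the first $2t_j+1$ pairs, at heights in $[-n_{j-1},n_{j-1}]$.
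* In these pairs, no hole of level above $j$ meets $I_j$ during $[0,t_j]$. The failure probability is $O(t_j^2s^{-11})$.
* In all their columns, $(*_{j-1})$ holds for the time interval $[0,s]$. The failure probability is $O(t_j/s)$.
* During $[0,t_j]$, no level-$j$ hole meets $I_j$ in the pair currently occupied by the walk. The failure probability is $O(t_js^{-1.1})$.

On these events, before time $\sigma\wedge t_j$, every level-$(j-1)$ flood covering one of the two sites read by the walk succeeds. Indeed, it contains a site that no hole has hit since time $0$.

In each unit time interval, the following has conditional probability at least $cs_{j-1}^{-1.8}=cs^{-0.18}$: both sites are covered by such floods, the first ring of the interval comes afterwards, and no hole hits either site. With high probability, this happens in every subinterval of $[0,t_j]$ of length $s^{0.2}$. Before $\sigma\wedge t_j$, each occurrence makes the walk leave its pair.

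So if $\sigma>2s^{0.7}$, then outside an event of vanishing probability, the walk enters at least $s^{0.5}/2$ pairs after time $s^{0.7}$ without finding a wall. Each such pair is walled on entry with conditional probability at least $cs^{0.7}s^{-1.1}=cs^{-0.4}$. Since $(1-cs^{-0.4})^{s^{0.5}/2}\to0$, the claim follows.

**The wall lasts until $t_j$.** Condition on the history of the walk up to $\sigma\le2s^{0.7}$, including the index of the pair entered. Its height at time $\sigma$ is $o(t_j)$ with high probability.

The updates in that pair are conditioned only on containing a level-$j$ hole that meets $I_j$ during $[0,\sigma]$. The unconditioned mean number of such holes tends to $0$. So, up to $o(1)$ in total variation, the updates consist of an unconditioned copy together with one independent extra hole of this kind. Its column, position and time are uniform.

With probability $1-O(1/s)$, the extra hole contains $[-sn_{j-1},sn_{j-1}]$. With probability $1-O(t_js^{-0.9})$, no flood of level at least $j$ meets it during $[0,t_j]$.

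A flood of lower level can shorten the vacant interval only by covering one of its endpoints. This happens at a bounded rate and removes at most $n_{j-1}$ sites each time. Since $t_j=o(s)$, with high probability $I_j$ stays vacant in that column throughout $[\sigma,t_j]$.

**The two outcomes.** With probability $1/2$, the extra hole is in the left column. The walk then steps down at every ring in $(\sigma,t_j]$. So $W_{t_j}\cdot e_2\le-t_j/2$ with high probability.

With probability $1/2$, the extra hole is in the right column. With high probability the height then follows, until $t_j$, the path that steps up or down at each ring according as the left column is occupied or vacant at its position. Extend this path as a constant before time $\sigma$.

The left column is unconditioned, so Lemma 10 applies to this path. Its expected number of downward steps before $t_j$ is at most $t_j/100$. With probability at least $0.95$, there are at most $t_j/5$ of them. There are $(1+o(1))t_j$ rings in $(\sigma,t_j]$ with high probability. Hence in this case $W_{t_j}\cdot e_2\ge t_j/2$ with probability at least $0.95-o(1)$.

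Both probabilities in Theorem 2 therefore exceed $1/3$ for large $j$. ∎
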